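\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\begin{center}
{\LARGE\bf Symplectic packing of tori and\\[1mm]
hyperk\"ahler manifolds without blow-ups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

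\begin{abstract}
\small
Let $M$ be a torus with a K\"ahler form, or a hyperk\"ahler manifold of
maximal holonomy. Entov and Verbitsky proved that volume is the only
obstruction to packing $M$ by symplectic balls. We give a short proof that
uses no blow-ups, no description of the K\"ahler cone and no deformation
theory. The balls are obtained directly from a K\"ahler potential with
isolated logarithmic poles. For tori we construct the potential by counting
polynomials, and the whole proof is elementary. For hyperk\"ahler manifolds
we use Demailly's mass concentration and regularization, and we isolate the
poles by rotating the complex structure while keeping the metric fixed.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Gromov \cite{Gro} discovered that a collection of balls may fail to embed
symplectically into a manifold of larger volume. McDuff and Polterovich
\cite{McDP} translated the existence of such embeddings into a question about
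symplectic forms on blow-ups. Latschev, McDuff and Schlenk \cite{LMcDS} showed
that volume is the only obstruction for all linear four-tori, with the
possible exception of products of two tori of equal area. Entov and Verbitsky
\cite{EV} then proved this for all K\"ahler forms on tori and for all
hyperk\"ahler manifolds of maximal holonomy.

Their proof computes the K\"ahler cone of a blow-up by the Demailly-Paun
theorem \cite{DP}. This is done for a nearby complex structure which is Campana
simple, meaning that almost no point lies on a proper subvariety of positive
dimension. Kodaira-Spencer stability and the McDuff-Polterovich theorem lead
back to the given symplectic form. In the hyperk\"ahler case the nearby
structure is found using the smoothness of the Teichm\"uller space, Hodge loci
and the deformation theory of trianalytic subvarieties \cite{V2}.

In this paper we prove the same theorem without these tools. We keep one
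central idea of \cite{EV}: to work with a Campana simple complex structure that
is only tamed by the symplectic form. The strategy is to find a potential with
large logarithmic poles at given points and with an analytic polar set. At
generic points the poles are automatically isolated, and rounding off an
isolated pole produces a symplectic ball.

{\bf For a torus the potential comes from linear algebra.} A homogeneous
linear system with more unknowns than equations gives a polynomial vanishing to
high order on a large piece of the lattice. Montel's theorem and a sum over the
lattice turn such polynomials into the potential. No Monge-Amp\`ere equation,
$L^2$-estimate or positive current is involved.

{\bf For a hyperk\"ahler manifold the metric never has to be deformed.} Almost
every complex structure induced by the metric is Campana simple, because a
covering family of subvarieties would give a totally geodesic subvariety of
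some power $M^N$ that reduces the holonomy. This case is not elementary: it
uses the four general theorems stated in Section~\ref{sec-background}. Two of
them, Yau's theorem and Demailly's regularization, are among the ingredients of
the Demailly-Paun theorem, also in its shortened proof described in \cite{To}.
Versions of the other two are already used in \cite{EV}.

Several steps are adapted from earlier work. Section~\ref{sec-mass} is
Demailly's mass concentration argument \cite[Section 6]{D2}, and
Lemma~\ref{lem-geodesic} is due to Verbitsky \cite{V1,V2}, who also studied
subvarieties of powers of a K3 surface in \cite{V3}; we include the short
proofs. K\"ahler embeddings of balls have been constructed by gluing potentials
in \cite{E,WN,LW}, and Section~\ref{sec-balls} is a variant for taming forms.
The closest of these works is that of Luef and Wang \cite{LW}. They obtain
poles on tori without subvarieties from results that rest on Yau's theorem, and
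deduce facts about entire functions of Gaussian growth. We argue in the
opposite direction. Our Lemma~\ref{lem-entire} is a relative of the necessary
density conditions of sampling theory \cite{Lan,Lin}. To our knowledge, the
construction of the potential in Section~\ref{sec-count} and the proof of
Campana simplicity through the powers $M^N$ in Section~\ref{sec-twistor} are
new. The separate results of \cite{EV} on shapes other than balls are not
treated here.

We begin by fixing the notation.

\section{Preliminaries}

Throughout, $M$ is a closed connected manifold of real dimension $2n$, and
$\Vol(M,\omega):=\int_M\omega^n$.

\bigskip\noindent{\bf Taming forms.}
Let $J$ be a complex structure. For real $2$-forms $\alpha,\beta$, not
necessarily of type $(1,1)$, we write $\alpha\geq\beta$ if
$\alpha(v,Jv)\geq\beta(v,Jv)$ for all $v$, and $\alpha>\beta$ if the inequality
is strict for $v\neq0$. A form $\alpha>0$ is said to {\bf tame} $J$; it is
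non-degenerate. Two cohomologous closed forms on $M$ taming the same $J$ are
joined by a segment of symplectic forms, so they are symplectomorphic by
Moser's theorem \cite{Mos}. A symplectic form is {\bf K\"ahler} if it is a
positive $(1,1)$-form for some complex structure.

Set $d^c:=\frac{i}{4\pi}(\bar\partial-\partial)$. Then
$dd^c=\frac{i}{2\pi}\partial\bar\partial$, and $df\wedge d^cf\geq0$ for any
smooth real function $f$.

\bigskip\noindent{\bf Balls.}
The standard symplectic form on $\C^n$ is $\omega_0=dd^c(\pi|z|^2)$. The ball
$B(a):=\{\pi|z|^2\leq a\}$ has volume $a^n$. For $c,\epsilon>0$ put
\[
\ell_\epsilon(z):=\log(|z|^2+\epsilon^2),\qquad
\Phi_{c,\epsilon}(z):=\sqrt{\frac c\pi}\,\frac{z}{\sqrt{|z|^2+\epsilon^2}}.
\]
The map $\Phi_{c,\epsilon}$ is a diffeomorphism of $\C^n$ onto the interior of
$B(c)$, and $\Phi_{c,\epsilon}^{-1}=\epsilon\,\Phi_{c,1}^{-1}$. A map
$z\mapsto f(z)z$ with real $f$ multiplies the form
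$\pi d^c|z|^2=\frac12\sum(x_i\,dy_i-y_i\,dx_i)$ by $f^2$. Hence
$\Phi_{c,\epsilon}$ pulls this form back to $c\,d^c\ell_\epsilon$, and
\begin{equation}\label{eq-FS}
\Phi_{c,\epsilon}^*\,\omega_0=c\,dd^c\ell_\epsilon,\qquad
\int_{\C^n}(dd^c\ell_\epsilon)^n=1.
\end{equation}
The form $dd^c\ell_\epsilon$ is the Fubini-Study form in the coordinates
$z/\epsilon$; in particular, it is positive.

\bigskip\noindent{\bf Subvarieties.}
A {\bf subvariety} is a closed complex analytic subset, and its dimension is
the complex one. We use the following textbook facts (see e.g.\ \cite{Ch}). The
common zero set of any family of holomorphic functions is a subvariety. A
compact irreducible subvariety has finite volume and an integral fundamental
class, which computes the integrals of closed forms over it. The image of a
compact variety under a holomorphic map to a connected manifold is a subvariety
of no larger dimension (Remmert). If the variety is irreducible and the map is
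onto, then it is a submersion on a dense open subset of the smooth locus.

As in \cite{EV}, a point of $(M,J)$ is {\bf Campana-generic} if it lies on no
irreducible subvariety of dimension $0<d<n$, and $J$ is {\bf Campana simple} if
almost all points are Campana-generic. We allow $n=1$, when the condition is
vacuous.

\bigskip\noindent{\bf Hyperk\"ahler manifolds.}
A {\bf hyperk\"ahler structure} consists of a metric $g$ and complex structures
$I_1,I_2,I_3$ with $I_1I_2=-I_2I_1=I_3$, for each of which $g$ is K\"ahler. The
forms $\omega_i=g(I_i\cdot,\cdot)$ are called {\bf hyperk\"ahler}. The manifold
is {\bf irreducible holomorphically symplectic (IHS)}, or {\bf of maximal
holonomy}, if it is simply connected and $h^{2,0}=1$.

\section{Main result}

\subsection{Packings by balls}

\begin{theorem}[Entov-Verbitsky, {\cite[Theorem 3.1]{EV}}]\label{thm-main}
Let $(M,\omega)$ be either $T^{2n}$ with a K\"ahler form or an IHS manifold
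with a hyperk\"ahler form. Let $a_1,\ldots,a_k>0$ satisfy
$\sum_j a_j^n<\Vol(M,\omega)$. Then some open neighborhoods of
$B(a_1),\ldots,B(a_k)$ embed symplectically into $(M,\omega)$ with disjoint
images.
\end{theorem}

\subsection{Potentials with poles and the proof of Theorem \ref{thm-main}}

Let $(M,J,\kappa)$ be a K\"ahler manifold and $x_1,\ldots,x_k\in M$ distinct
points. Near each $x_j$ we use holomorphic coordinates $z$ centered at $x_j$.

\begin{definition}
A {\bf potential with poles of weights $b_1,\ldots,b_k>0$} at these points is a
continuous function $\psi:M\to[-\infty,\infty)$ such that
\begin{description}
\item[(P1)] the {\bf polar set} $Z:=\{\psi=-\infty\}$ is a proper subvariety;
\item[(P2)] on $M\setminus Z$ the function $\psi$ is smooth and
$\kappa+dd^c\psi\geq0$;
\item[(P3)] $\psi\leq b_j\log|z|^2+O(1)$ near $x_j$, for each $j$.
\end{description}
\end{definition}

The theorem follows from three statements.

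\begin{proposition}\label{prop-simple}
Let $(M,\omega)$ be as in Theorem~\ref{thm-main} and let $V_0<\Vol(M,\omega)$.
There exist a Campana simple complex structure $J$ and a K\"ahler form $\kappa$
on $(M,J)$ such that $\omega>\kappa$ and $\Vol(M,\kappa)>V_0$. In the torus
case $(M,J,\kappa)$ can be taken isomorphic to a flat torus
$(\C^n/\Gamma,\omega_0)$.
\end{proposition}

\begin{proposition}\label{prop-poles}
Let $(M,J,\kappa)$ be K\"ahler and let $b_1,\ldots,b_k>0$ satisfy
$\sum_jb_j^n<\Vol(M,\kappa)$. For any distinct points $x_1,\ldots,x_k$ there is
a potential with poles of weights $b_j$ at the $x_j$.
\end{proposition}

\begin{proposition}\label{prop-balls}
Suppose that $(M,J,\kappa)$ admits a potential with poles of weights $b_j$ at
the $x_j$, and that each $x_j$ is an isolated point of its polar set. Let
$\omega>\kappa$ be a closed $2$-form and let $0<a_j<b_j$. Then some
neighborhoods of the balls $B(a_j)$ embed symplectically into $(M,\omega)$ with
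disjoint images.
\end{proposition}

Section~\ref{sec-torus} proves Proposition~\ref{prop-simple} for tori and
Proposition~\ref{prop-poles} for flat tori. Section~\ref{sec-hk} proves
Proposition~\ref{prop-simple} for IHS manifolds and
Proposition~\ref{prop-poles} in general. Proposition~\ref{prop-balls} is proved
in Section~\ref{sec-balls}. Thus the torus case needs only
Sections~\ref{sec-torus} and~\ref{sec-balls}. A reader willing to use
Section~\ref{sec-background} for tori too may skip Section~\ref{sec-count}.

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
Choose $b_j>a_j$ with $V_0:=\sum_jb_j^n<\Vol(M,\omega)$. Take $J$ and $\kappa$
from Proposition~\ref{prop-simple}, and pick distinct Campana-generic points
$x_1,\ldots,x_k$. Proposition~\ref{prop-poles} gives a potential with poles of
weights $b_j$ at the $x_j$. Its polar set is a proper subvariety, so it has no
positive-dimensional component through any $x_j$. Now apply
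Proposition~\ref{prop-balls}.
\end{proof}

\section{Background for the hyperk\"ahler case}\label{sec-background}

The results of this section are used only in Section~\ref{sec-hk}. Let
$(M,J,\kappa)$ be a K\"ahler manifold.

A function $\phi\not\equiv-\infty$ is {\bf $\kappa$-plurisubharmonic} if
$\rho+\phi$ is plurisubharmonic for every local potential $\rho$,
$dd^c\rho=\kappa$. Such functions with $\max\phi=0$ form a compact subset of
$L^1(M)$; this is the usual compactness property of subharmonic functions (see
\cite{GZ}). The {\bf Lelong number} $\nu(\phi,x)$ is the supremum of all
$b\geq0$ such that $\phi\leq b\log|z|^2+O(1)$ in coordinates centered at $x$.

\begin{theorem}[Yau, \cite{Yau}]\label{thm-yau}
If $\mu$ is a smooth positive volume form with $\int_M\mu=\int_M\kappa^n$, then
there is a smooth function $\phi$ with $\kappa+dd^c\phi>0$ and
$(\kappa+dd^c\phi)^n=\mu$.
\end{theorem}

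\begin{theorem}[Demailly, {\cite[Proposition 3.7]{D1}}]\label{thm-reg}
Let $\phi$ be $\kappa$-plurisubharmonic and $\delta>0$. There is a
$(1+\delta)\kappa$-plurisubharmonic function $\phi'$ such that
$\nu(\phi',x)\geq\nu(\phi,x)-\delta$ for all $x$, and such that locally
$\phi'=c\log\sum_i|f_i|^2+O(1)$, where $c>0$, the $f_i$ are finitely many
holomorphic functions, and $\phi'$ is smooth outside their common zeros.
\end{theorem}

\begin{theorem}[Barlet, Lieberman, Fujiki, \cite{Ba,Lie,F}]\label{thm-cycles}
For any $d$ and $r$, the non-zero effective $d$-dimensional analytic cycles in
$M$ of volume at most $r$ form a compact complex space $S$. If $Y_s$ denotes
the support of $s\in S$, then $\{(s,y)\mid y\in Y_s\}$ is a subvariety of
$S\times M$.
\end{theorem}

\begin{theorem}[irreducibility of the local holonomy]\label{thm-hol}
Let $U$ be a non-empty connected open subset of an IHS manifold. The only
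subbundles of $TU$ parallel for the Levi-Civita connection are $0$ and $TU$.
\end{theorem}

Indeed, the holonomy group is $\operatorname{Sp}(n/2)$ \cite{Bea}, which is
connected and transitive on the unit sphere. The metric is Ricci-flat, hence
real analytic \cite{DK}, so its local holonomy groups equal the restricted
holonomy group \cite[Chapter II, Section 10]{KN}.

\section{Complex structures and potentials on a torus}\label{sec-torus}

\subsection{Campana simple complex structures}

Both steps of the following proof are classical; the first is carried out in
the same way in \cite{EV}.

\begin{proof}[\bf Proof of Proposition \ref{prop-simple} in the torus case]
First we make $\omega$ linear. Choose a complex structure for which $\omega$ is
K\"ahler. The Albanese map goes to a complex torus of dimension $n$ and induces
an isomorphism on $H^1(\cdot,\Z)$. Both cohomology rings are exterior algebras
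on $H^1$, so it induces an isomorphism between them. Hence it has degree one
and $[\omega]$ is a pull-back. A component of a fiber of dimension $d>0$ would
then have zero integral of $\omega^d$, which is impossible. So the map is
finite of degree one, and therefore biholomorphic. The average of $\omega$ over
translations is a constant K\"ahler form in the same class. By Moser's theorem
we may thus assume that $M=\R^{2n}/\Z^{2n}$ and $\omega=L^*\omega_0$ for a real
linear isomorphism $L:\R^{2n}\to\C^n$.

Any real linear isomorphism $w=(w_1,\ldots,w_n):\R^{2n}\to\C^n$ defines a
complex structure $J$ and a flat K\"ahler form $\kappa=w^*\omega_0$ on $M$. The
conditions $\omega>\kappa$ and $\Vol(M,\kappa)>V_0$ are open in $w$, and they
hold for $w=tL$ with $t<1$ close to $1$. So it suffices to show that for almost
every $w$ there is no irreducible subvariety of dimension $0<d<n$.

For $0<d<n$ and $0\neq A\in H_{2d}(M,\Z)=\Lambda^{2d}\Z^{2n}$ consider
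\[
P_A(w):=\langle dw_1\wedge\ldots\wedge dw_{d+1}\wedge
d\bar w_1\wedge\ldots\wedge d\bar w_{d-1},\,A\rangle.
\]
This is a polynomial in the entries of $w$ and $\bar w$. Regarding these as
independent variables, we see that it is non-zero, since decomposable forms
span all $2d$-forms. Hence almost every $w$ satisfies $P_A(w)\neq0$ for all the
countably many $A$. But an irreducible $d$-dimensional subvariety $Y$ has
$[Y]\neq0$, since $\int_Y\kappa^d>0$, and has $P_{[Y]}(w)=0$, since forms of
type $(d+1,d-1)$ vanish on $Y$.
\end{proof}

\subsection{Potentials from polynomials}\label{sec-count}

Let $(M,\kappa)=(\C^n/\Gamma,\omega_0)$ have volume $V$, and lift the points
$x_j$ to $\C^n$. For an entire function $f$, an integer $m\geq1$ and
$\gamma\in\Gamma$ define the entire function
\[
T^m_\gamma f(z):=f(z+\gamma)\,e^{-m\pi(z\cdot\bar\gamma+|\gamma|^2/2)}.
\]
It satisfies
\begin{equation}\label{eq-shift}
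|T^m_\gamma f(z)|^2e^{-m\pi|z|^2}=|f(z+\gamma)|^2e^{-m\pi|z+\gamma|^2}.
\end{equation}

\begin{lemma}\label{lem-entire}
Let $m,m_1,\ldots,m_k$ be positive integers with
\begin{equation}\label{eq-count}
Q:=\sum_j\binom{m_j+n-1}{n}<\frac{m^nV}{n!}.
\end{equation}
Then there is an entire function $f\not\equiv0$ with
$|f(z)|^2\leq e^{m\pi|z|^2}$ that vanishes to order at least $m_j$ at every
point of $x_j+\Gamma$, for each $j$.
\end{lemma}

\begin{proof}[\bf Proof]
For a large integer $D$ define $R>0$ by $m\pi R^2=D$. We ask a polynomial of
degree at most $D$ to vanish to order at least $m_j$ at the points of
$x_j+\Gamma$ in the ball $|z|\leq R+\sqrt R$. As $D\to\infty$, each coset has
$(1+o(1))(\pi R^2)^n/V$ points there. So we impose $(1+o(1))\,QD^n/(m^nV)$
linear conditions on $\binom{D+n}{n}\geq D^n/n!$ coefficients. By
\eqref{eq-count}, for all large $D$ there is a solution $P_D\neq0$.

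The function $|P_D(z)|^2e^{-m\pi|z|^2}$ attains its maximum over $\C^n$ in the
ball $|z|\leq R$. Indeed, let $|z|=R$ and $t\geq1$. The maximum principle for
the polynomial $\zeta\mapsto\zeta^DP_D(z/\zeta)$ on the unit disk gives
$|P_D(tz)|\leq t^D\max_{|y|=R}|P_D(y)|$, while
\[
t^{2D}e^{-m\pi t^2R^2}=(t^2e^{-t^2})^D\leq e^{-D}=e^{-m\pi R^2}.
\]
Scale $P_D$ so that this maximum is $1$, and let it be attained at $y_D$,
$|y_D|\leq R$. Choose $\gamma_D\in\Gamma$ with $|y_D-\gamma_D|\leq C$, where
$C$ depends only on $\Gamma$, and put $F_D:=T^m_{\gamma_D}P_D$. By
\eqref{eq-shift},
\[
|F_D(z)|^2\leq e^{m\pi|z|^2}\ \text{ on }\C^n,\qquad
\max_{|z|\leq C}|F_D(z)|\geq1.
\]
By Montel's theorem a subsequence converges locally uniformly to an entire
function $f$ with the same two properties. Finally, fix $y\in x_j+\Gamma$. For
large $D$ we have $|y+\gamma_D|\leq|y|+R+C\leq R+\sqrt R$, so $F_D$ vanishes to
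order at least $m_j$ at $y$. Hence so does $f$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop-poles} for a flat torus]
Put $m_j:=\lceil(m+1)b_j\rceil$. Then $Q=(1+o(1))\,m^n\sum_jb_j^n/n!$ as
$m\to\infty$, so we can fix $m$ for which \eqref{eq-count} holds. Take $f$ from
Lemma~\ref{lem-entire} and set
\[
f_\gamma:=T^{m+1}_\gamma f,\qquad G:=\sum_{\gamma\in\Gamma}|f_\gamma|^2,\qquad
\psi:=\frac{\log G}{m+1}-\pi|z|^2.
\]
By \eqref{eq-shift},
$|f_\gamma(z)|^2\leq e^{(m+1)\pi|z|^2}e^{-\pi|z+\gamma|^2}$. Thus
$\sum_\gamma\sup_K|f_\gamma|^2<\infty$ for every compact $K$. By Cauchy's
estimates the same holds for each derivative of the $f_\gamma$, so the series
for $G$ converges locally with all derivatives. Again by \eqref{eq-shift}, the
function $Ge^{-(m+1)\pi|z|^2}$ is $\Gamma$-periodic. So $\psi$ descends to a
continuous function $M\to[-\infty,\infty)$.

The polar set is the common zero set of the $f_\gamma$, and $f\not\equiv0$.
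This gives (P1). The logarithm of a sum of squared moduli of holomorphic
functions is plurisubharmonic, which gives (P2). Every $f_\gamma$ vanishes to
order at least $m_j$ at $x_j$, so for $|z-x_j|\leq1$ the Schwarz lemma yields
\[
G(z)\leq|z-x_j|^{2m_j}\sum_\gamma\ \sup_{|y-x_j|\leq1}|f_\gamma(y)|^2.
\]
Since $m_j/(m+1)\geq b_j$, this gives (P3).
\end{proof}

\section{Complex structures and potentials on an IHS manifold}\label{sec-hk}

\subsection{Campana simple induced complex structures}\label{sec-twistor}

Let $(M,g,I_1,I_2,I_3)$ be IHS. For $u\in S^2\subset\R^3$ the tensor
$I_u:=\sum u_iI_i$ is a parallel orthogonal complex structure, with K\"ahler
form $\omega_u:=\sum u_i\omega_i$. We use the same symbols for the product
structures on the powers $M^N$.

A class $A\in H_{2e}(M^N,\Z)$ defines a polynomial function
$p_A(u):=\langle[\omega_u]^e,A\rangle$ on $S^2$. Call $u$ {\bf general} if it
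is not a maximum point of any non-constant function $p_A$, for any $N$, $e$ and
$A$. There are countably many such functions, and their level sets have measure
zero. So almost every $u$ is general.

\begin{lemma}[Verbitsky]\label{lem-geodesic}
If $u$ is general, then the smooth locus of any irreducible subvariety
$W\subset(M^N,I_u)$ is totally geodesic.
\end{lemma}

\begin{proof}[\bf Proof]
Let $e=\dim W>0$. By Wirtinger's inequality,
$p_{[W]}(u')\leq e!\operatorname{vol}_g(W)$ for all $u'\in S^2$, with equality
exactly when the oriented tangent spaces of $W$ are $I_{u'}$-complex. Equality
holds at $u$. As $u$ is general, $p_{[W]}$ is constant, and equality holds for
all $u'$. So the tangent spaces of $W$ are invariant under $I_1$ and $I_2$.
These structures are parallel and orthogonal, so the second fundamental form
$\II$, being symmetric, is complex bilinear for both. Therefore
\[
I_1I_2\,\II(X,Y)=\II(I_1X,I_2Y)=I_2I_1\,\II(X,Y).
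\]
Since $I_1I_2=-I_2I_1$, we get $\II=0$.
\end{proof}

\begin{lemma}\label{lem-gap}
Let $u$ be general and let $W\subset(M^N\times M,I_u)$ be an irreducible
subvariety whose projections $p:W\to M^N$ and $q:W\to M$ are both onto. Then
$\dim W$ equals $Nn$ or $(N+1)n$.
\end{lemma}

\begin{proof}[\bf Proof]
We work near a smooth point of $W$ where $p$ and $q$ are both submersions. The
subbundles $TW$ and $q^*TM$ of
\[
T(M^N\times M)|_W=p^*TM^N\oplus q^*TM
\]
are parallel: the first by Lemma~\ref{lem-geodesic}, the second because the
metric is a product. Their intersection $\ker dp$ is thus a parallel subbundle
of $q^*TM$, of complex rank $\dim W-Nn$. Pulling it back by a local section of
$q$, we get a parallel subbundle of $TM$ over an open subset of $M$. By
Theorem~\ref{thm-hol} its rank is $0$ or $n$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop-simple} in the hyperk\"ahler case]
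We may assume $\omega=\omega_1$. Choose $0<t<1$ with $t^n\Vol(M,\omega)>V_0$,
and a general $u$ with $u_1>t$. Set $J:=I_u$ and $\kappa:=t\omega_u$. Then
$\Vol(M,\kappa)=t^n\Vol(M,\omega)>V_0$, and for $v\neq0$
\[
\omega(v,Jv)=g(I_1v,I_uv)=u_1|v|^2>t|v|^2=\kappa(v,Jv).
\]

It remains to show that $J$ is Campana simple. Fix integers $0<d<n$ and $r>0$,
and let $S$ be as in Theorem~\ref{thm-cycles}. For $N\geq1$ put
\[
W_N:=\bigcup_{s\in S}(Y_s)^N\subset M^N.
\]
This is the image of the compact variety
$\{(s,y_1,\ldots,y_N)\mid y_i\in Y_s\}$, so it is a subvariety of dimension at
most $\dim S+Nd$. In particular, $W_N\neq M^N$ for large $N$.

Suppose that $W_1=M$. Then there is an $N\geq1$ with $W_N=M^N$ and
$W_{N+1}\neq M^{N+1}$. The set $W_{N+1}$ contains the partial diagonal
$\Delta:=\{y_{N+1}=y_N\}\cong M^N$. The sets $Y_s$ have no isolated points, so,
moving $y_{N+1}$ inside $Y_s$, we see that $\Delta$ lies in the closure of
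$W_{N+1}\setminus\Delta$. This closure is the union of the irreducible
components of $W_{N+1}$ not contained in $\Delta$. As $\Delta$ is irreducible,
it lies in one of them, say $W$. Thus
\[
\Delta\subsetneq W\subsetneq M^{N+1},\qquad\text{and so}\qquad
Nn<\dim W<(N+1)n.
\]
But $W$ projects onto both factors of $M^N\times M$, because $\Delta$ does.
This contradicts Lemma~\ref{lem-gap}.

Hence $W_1$ is a proper subvariety and has measure zero. Every point that is
not Campana-generic lies in $W_1$ for one of the countably many pairs $(d,r)$.
\end{proof}

\subsection{Potentials from mass concentration}\label{sec-mass}

The following argument of Demailly \cite{D2} works on any closed K\"ahler
manifold.

\begin{proof}[\bf Proof of Proposition \ref{prop-poles}]
Choose $\beta_j>b_j$ with $\sum_j\beta_j^n<\Vol(M,\kappa)$. Rescale the
coordinates so that the charts $\{|z|<2\}$ around the $x_j$ are defined and
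disjoint, and write $\kappa=dd^c\rho_j$ on the $j$-th chart. Let
$\chi_j:M\to[0,1]$ be smooth, supported in this chart and equal to $1$ on
$\{|z|\leq1\}$. By \eqref{eq-FS}, for each $\epsilon>0$ there is a constant
$t_\epsilon>0$ such that the volume form
\[
\mu_\epsilon:=\sum_j\chi_j\,(\beta_j\,dd^c\ell_\epsilon)^n+t_\epsilon\kappa^n
\]
has integral $\Vol(M,\kappa)$. Theorem~\ref{thm-yau} gives a K\"ahler form
$\kappa+dd^c\phi_\epsilon$ with $n$-th power $\mu_\epsilon$. Normalize
$\max\phi_\epsilon=0$.

Consider $\rho_j+\phi_\epsilon-\beta_j\ell_\epsilon$ on the ball $|z|\leq1$. At
an interior maximum we would have
$0<\kappa+dd^c\phi_\epsilon\leq\beta_j\,dd^c\ell_\epsilon$, hence
$\mu_\epsilon\leq(\beta_j\,dd^c\ell_\epsilon)^n$, contradicting $t_\epsilon>0$.
So the maximum lies on $|z|=1$, where $\phi_\epsilon\leq0\leq\ell_\epsilon$.
Therefore
\[
\phi_\epsilon\leq\beta_j\log(|z|^2+\epsilon^2)+C\qquad\text{for }|z|\leq1,
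\]
with $C$ independent of $\epsilon$.

Along some sequence $\epsilon\to0$ the functions $\phi_\epsilon$ converge, in
$L^1$ and almost everywhere, to a $\kappa$-plurisubharmonic function $\phi$.
The bound $\phi\leq\beta_j\log|z|^2+C$ holds almost everywhere near $x_j$. It
then holds everywhere near $x_j$, since $\phi$ is the pointwise limit of its
averages over small balls. Thus $\nu(\phi,x_j)\geq\beta_j$. Choose $\delta>0$
with $(\beta_j-\delta)/(1+\delta)>b_j$ for all $j$, and take $\phi'$ from
Theorem~\ref{thm-reg}. Then $\psi:=\phi'/(1+\delta)$ is continuous as a map to
$[-\infty,\infty)$ and satisfies (P1)--(P3).
\end{proof}

\section{Symplectic packing from isolated poles}\label{sec-balls}

We cut off each pole by a Fubini-Study potential of slightly smaller weight. By
\eqref{eq-FS}, this inserts a ball.

\begin{proof}[\bf Proof of Proposition \ref{prop-balls}]
Let $\psi$ be the potential and $Z$ its polar set. Fix numbers
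$a_j<a_j'<c_j<b_j$.

\medskip\noindent{\bf Step 1: a smooth taming form.}
Choose disjoint coordinate balls $U_j$ around the $x_j$ with
$U_j\cap Z=\{x_j\}$. Let $\chi_j:M\to[0,1]$ be smooth, supported in $U_j$ and
equal to $1$ near $x_j$. The compact set
$K:=\bigcup_j\operatorname{supp}d\chi_j$ misses $Z$, so $\psi$ is bounded on
$K$. Hence there is a constant $C$ such that, for all $0<\epsilon\leq1$, the
smooth function
\[
h_\epsilon:=\sum_jc_j\chi_j\ell_\epsilon-C
\]
satisfies $\psi-h_\epsilon>1$ on $K$. Outside $K$ the $\chi_j$ are locally
constant, so $\omega+dd^ch_\epsilon>0$ there.

Take a smooth convex function $\theta$ on $\R$ with $\theta(s)=0$ for
$s\leq-1$ and $\theta(s)=s$ for $s\geq1$, and put $\theta(-\infty)=0$. Note
that $0\leq\theta'\leq1$. Set
\[
\psi_\epsilon:=h_\epsilon+\theta(\psi-h_\epsilon),\qquad
\omega_\epsilon:=\omega+dd^c\psi_\epsilon.
\]
Near $Z$ we have $\psi_\epsilon=h_\epsilon$. So $\psi_\epsilon$ is smooth on
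$M$, and $\omega_\epsilon>0$ near $Z$. Outside $Z$, with $s:=\psi-h_\epsilon$,
\[
\omega_\epsilon=\theta'(s)\,(\omega+dd^c\psi)
+(1-\theta'(s))\,(\omega+dd^ch_\epsilon)+\theta''(s)\,ds\wedge d^cs.
\]
Here $\omega+dd^c\psi>\kappa+dd^c\psi\geq0$. The form $\omega+dd^ch_\epsilon$
is positive outside $K$, and on $K$ its coefficient is zero. The last term is
non-negative. Thus $\omega_\epsilon$ tames $J$. So does the cohomologous form
$\omega$, and by Moser's theorem $(M,\omega_\epsilon)$ is symplectomorphic to
$(M,\omega)$.

\medskip\noindent{\bf Step 2: the balls.}
It remains to embed a neighborhood of $B(a_j)$ into $(U_j,\omega_\epsilon)$ for
all small $\epsilon$. In the coordinates of $U_j$ consider the embedding
\[
\iota_\epsilon:=\Phi_{c_j,\epsilon}^{-1}=\epsilon\,\Phi_{c_j,1}^{-1}:
B(a_j')\longrightarrow U_j.
\]
Its image lies in $\{|z|<R\epsilon\}$, with $R$ independent of $\epsilon$. For
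small $\epsilon$ we have $\chi_j=1$ on this set, and there (P3) gives
\[
\psi-h_\epsilon\leq b_j\log(R^2\epsilon^2)-c_j\log\epsilon^2+O(1).
\]
The right side tends to $-\infty$ as $\epsilon\to0$, since $b_j>c_j$. So for
small $\epsilon$ we have $\omega_\epsilon=\omega+c_j\,dd^c\ell_\epsilon$ on
this set. Write $\omega=d\lambda$ on $U_j$. By \eqref{eq-FS},
\[
\iota_\epsilon^*\omega_\epsilon=\omega_0+d\lambda_\epsilon,\qquad
\lambda_\epsilon:=\iota_\epsilon^*\lambda,
\]
and $\lambda_\epsilon=O(\epsilon)$ in the $C^1$-norm on $B(a_j')$.

Hence for small $\epsilon$ the forms $\eta_t:=\omega_0+t\,d\lambda_\epsilon$,
$0\leq t\leq1$, are symplectic, and the vector fields $X_t$ defined by
$\eta_t(X_t,\cdot)=-\lambda_\epsilon$ are uniformly $O(\epsilon)$. Their flow
$\sigma_t$, started on a neighborhood of $B(a_j)$, therefore stays in the
interior of $B(a_j')$ up to time $1$. Since $\frac{d}{dt}\sigma_t^*\eta_t=0$,
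we get $(\iota_\epsilon\circ\sigma_1)^*\omega_\epsilon=\omega_0$. So
$\iota_\epsilon\circ\sigma_1$ is the required embedding. The sets $U_j$ are
disjoint, and one $\epsilon$ serves for all $j$.
\end{proof}

{\small
\begin{thebibliography}{LMcDS}

\bibitem[Ba]{Ba} Barlet, D., {\em Espace analytique r\'eduit des cycles
analytiques complexes compacts d'un espace analytique complexe de dimension
finie}, Lecture Notes in Math. \textbf{482}, Springer, 1975, 1-158.

\bibitem[Bea]{Bea} Beauville, A., {\em Vari\'et\'es k\"ahl\'eriennes dont la
premi\`ere classe de Chern est nulle}, J. Diff. Geom. \textbf{18} (1983),
755-782.

\bibitem[Ch]{Ch} Chirka, E.M., {\em Complex analytic sets}, Kluwer, Dordrecht,
1989.

\bibitem[D1]{D1} Demailly, J.-P., {\em Regularization of closed positive
currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992),
361-409.

\bibitem[D2]{D2} Demailly, J.-P., {\em A numerical criterion for very ample
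line bundles}, J. Diff. Geom. \textbf{37} (1993), 323-374.

\bibitem[DP]{DP} Demailly, J.-P., Paun, M., {\em Numerical characterization of
the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159}
(2004), 1247-1274.

\bibitem[DK]{DK} DeTurck, D., Kazdan, J., {\em Some regularity theorems in
Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 249-260.

\bibitem[E]{E} Eckl, T., {\em K\"ahler packings and Seshadri constants on
projective complex surfaces}, arXiv:1409.3664.

\bibitem[EV]{EV} Entov, M., Verbitsky, M., {\em Unobstructed symplectic packing
for tori and hyperk\"ahler manifolds}, J. Topol. Anal. \textbf{8} (2016),
589-626; arXiv:1412.7183.

\bibitem[F]{F} Fujiki, A., {\em Closedness of the Douady spaces of compact
K\"ahler spaces}, Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 1-52.

\bibitem[Gro]{Gro} Gromov, M., {\em Pseudoholomorphic curves in symplectic
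manifolds}, Invent. Math. \textbf{82} (1985), 307-347.

\bibitem[GZ]{GZ} Guedj, V., Zeriahi, A., {\em Intrinsic capacities on compact
K\"ahler manifolds}, J. Geom. Anal. \textbf{15} (2005), 607-639.

\bibitem[KN]{KN} Kobayashi, S., Nomizu, K., {\em Foundations of differential
geometry, Vol. I}, Interscience, New York, 1963.

\bibitem[Lan]{Lan} Landau, H.J., {\em Necessary density conditions for sampling
and interpolation of certain entire functions}, Acta Math. \textbf{117} (1967),
37-52.

\bibitem[LMcDS]{LMcDS} Latschev, J., McDuff, D., Schlenk, F., {\em The Gromov
width of 4-dimensional tori}, Geom. Topol. \textbf{17} (2013), 2813-2853.

\bibitem[Lie]{Lie} Lieberman, D., {\em Compactness of the Chow scheme:
applications to automorphisms and deformations of K\"ahler manifolds}, Lecture
Notes in Math. \textbf{670}, Springer, 1978, 140-186.

\bibitem[Lin]{Lin} Lindholm, N., {\em Sampling in weighted $L^p$ spaces of
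entire functions in $\C^n$ and estimates of the Bergman kernel}, J. Funct.
Anal. \textbf{182} (2001), 390-426.

\bibitem[LW]{LW} Luef, F., Wang, X., {\em Gaussian Gabor frames, Seshadri
constants and generalized Buser-Sarnak invariants}, arXiv:2107.04988.

\bibitem[McDP]{McDP} McDuff, D., Polterovich, L., {\em Symplectic packings and
algebraic geometry}, Invent. Math. \textbf{115} (1994), 405-434.

\bibitem[Mos]{Mos} Moser, J., {\em On the volume elements on a manifold},
Trans. AMS \textbf{120} (1965), 286-294.

\bibitem[To]{To} Tosatti, V., {\em The Calabi-Yau theorem and K\"ahler
currents}, arXiv:1505.02124.

\bibitem[V1]{V1} Verbitsky, M., {\em Hyperk\"ahler embeddings and holomorphic
symplectic geometry II}, Geom. Funct. Anal. \textbf{5} (1995), 92-104.

\bibitem[V2]{V2} Verbitsky, M., {\em Deformations of trianalytic subvarieties
of hyperk\"ahler manifolds}, Selecta Math. \textbf{4} (1998), 447-490.

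\bibitem[V3]{V3} Verbitsky, M., {\em Trianalytic subvarieties of the Hilbert
scheme of points on a K3 surface}, arXiv:alg-geom/9705004.

\bibitem[WN]{WN} Witt Nystr\"om, D., {\em Okounkov bodies and the K\"ahler
geometry of projective manifolds}, arXiv:1510.00510.

\bibitem[Yau]{Yau} Yau, S.-T., {\em On the Ricci curvature of a compact
K\"ahler manifold and the complex Monge-Amp\`ere equation. I}, Comm. Pure Appl.
Math. \textbf{31} (1978), 339-411.

\end{thebibliography}
}
\end{document}
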